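# Hedgehogs have linear Ramsey numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conlon, Fox and Rödl asked whether the two-colour Ramsey number of the 3-uniform hedgehog $H_t$ is linear in its number of vertices, that is, $O(t^2)$. The best previous bound, due to Fox and Li, was $O(t^2\log t)$. We prove that the answer is yes. More generally, the 3-uniform expansion of every graph has Ramsey number at most 75 times its number of vertices. For multigraphs we find the dependence on the edge multiplicity up to a logarithmic factor. We also determine which higher-uniformity hedgehogs have linear Ramsey numbers.

## 1. Introduction

For $r$-uniform hypergraphs $F_1,F_2$, let $R(F_1,F_2)$ be the least $N$ such that every colouring of the $r$-subsets of an $N$-set with colours 1 and 2 contains, for some $i$, a copy of $F_i$ in colour $i$. Write $R(F)=R(F,F)$, and write $|F|$ for the number of vertices of $F$. Logarithms are natural.

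The *expansion* $G^+$ of a loopless multigraph $G$ is the 3-graph obtained by adding a different new vertex, called a *spike*, to each edge. The set $V(G)$ is the *body*. These 3-graphs are the generalised hedgehogs of Allen, Boyadzhiyska and Pavez-Signé [1]. The standard *hedgehog* is $H_t=K_t^+$, which has $t+\binom t2$ vertices.

### Previous results

Conlon, Fox and Rödl [4] proved that $R(H_t)\le 4t^3$, although the four-colour Ramsey number of $H_t$ is exponential in $t$. They raised the question of whether $R(H_t)=O(t^2)$ [4, §4.2], and posed the approximate version $R(H_t)=t^{2+o(1)}$ as a first step. Fox and Li [6] proved the approximate version:
$$R(H_t)<200t^2\log t+400t^2+1\qquad(t\ge 10).$$
To my knowledge this has not been improved. The restriction to two colours is essential: by [4] and recent work of Hajebi [8], the three-colour Ramsey number is superpolynomial.

For general multigraphs with $|G^+|=n$, Allen, Boyadzhiyska and Pavez-Signé [1] proved that $R(G^+)=O(n^{3/2})$. They also found an example, with edge multiplicities of order $n$, for which $R(G^+)=\Omega(n^{3/2}/\log n)$. A theorem of Fox, Sankar, Simkin, Tidor and Zhou [7] gives a linear bound when the underlying graph of $G$ has bounded degeneracy, with a constant depending on the degeneracy.

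### New results

**Theorem 1.** *Every simple graph $G$ satisfies $R(G^+)\le 75\,|G^+|$. In particular, $R(H_t)=\Theta(t^2)$.*

This answers the question of Conlon, Fox and Rödl. It is also a hypergraph counterpart of Alon's theorem [2] that subdivided graphs have linear Ramsey numbers. For $H_t$ we obtain a better constant, and we show that the trivial lower bound $|H_t|\sim t^2/2$ is not asymptotically sharp.

**Theorem 2.** $\left(\tfrac7{12}-o(1)\right)t^2\le R(H_t)\le(4+o(1))\,t^2$.

Theorem 1 follows from a more general bound. Call a multigraph *$(d,D)$-degenerate* if its vertices can be ordered so that each vertex has at most $d$ earlier neighbours and sends at most $D$ edges to them in total.

**Theorem 3.** *For $i=1,2$, let $d_i,D_i$ be positive integers and let $G_i$ be a $(d_i,D_i)$-degenerate multigraph with $|G_i^+|\le n$. Then*
$$R(G_1^+,G_2^+)\le 27n+24\max\{d_1D_2,\;d_2D_1\}.$$

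Let $\rho(n,\lambda)$ be the maximum of $R(G^+)$ over multigraphs $G$ with $|G^+|\le n$ and all edge multiplicities at most $\lambda$.

**Theorem 4.** *There is $c>0$ such that, for all sufficiently large $n$ and all integers $1\le\lambda\le n$,*
$$\frac{c\,n\sqrt\lambda}{\log(2\lambda)}\le \rho(n,\lambda)\le 75\,n\sqrt\lambda .$$

Thus $\rho(n,\lambda)=O(n)$ if and only if $\lambda$ is bounded. The case $\lambda=n$ recovers the two theorems of [1].

Finally, for $r>s\ge2$ and $t\ge s$, let $H_t^{(r)}(s)$ be the $r$-graph obtained from the complete $s$-graph on $t$ vertices by adding $r-s$ new vertices to each edge. Dubroff, Girão, Hurley and Yap [5] proved that the *balanced hedgehog* $H_t^{(2k+1)}(k+1)$ has Ramsey number at most $t^{k+3}$ for large $t$. We show that the correct order is $t^{k+1}$.

**Theorem 5.**

(a) *If $H=H_t^{(2k+1)}(k+1)$, then $R(H)\le 780k^2|H|$.*

(b) *Fix $r>s\ge 2$ and let $H=H_t^{(r)}(s)$. If $r\ge 2s-1$, then $R(H)=O(|H|)$. If $r\le 2s-2$, then $R(H)\ge2^{\Omega(t)}$.*

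The substance is part (a). The exponential bound in (b) comes from a construction of Kostochka and Rödl [9] and is included to complete the dichotomy.

### The idea

In the construction of [1], a triple is red exactly when it contains an edge of a sparse graph $\Gamma$. The neighbourhood $N_\Gamma(u)$ then plays two roles. It is a *reservoir* of red spikes for every pair containing $u$. It is also the set of vertices that cannot be paired with $u$ in a blue body. The key idea of [1] is to play these roles against each other: the neighbourhoods are too small for one part of the hedgehog in red, and too large for another part in blue.

We show that this trade-off is present, in fractional form, in every colouring. In some colour, many vertices have reservoirs of the size that colour needs, and the number of exceptional partners is bounded by the size that the other colour needs. We obtain this by turning the two-threshold double count of [1, Lemma 4], which originates in [4], into a zero-sum game. We then embed in degeneracy order, as in [1].

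Fox and Li [6] also studied colourings defined by a graph, and Section 5 follows the outline of their peeling procedure. Our use of minimax resembles its use for domination in tournaments; see [3].

### Tools

We use the max-flow min-cut theorem, Turán's theorem and the following standard facts.

* **Minimax.** If $P,Q$ are nonempty compact convex subsets of Euclidean spaces and $f:P\times Q\to\mathbb R$ is affine in each argument, then $\min_P\max_Q f=\max_Q\min_P f$.
* **Chernoff's bound.** If $Y$ is a sum of independent indicator variables and $\mathbb EY=\mu$, then $\Pr(|Y-\mu|\ge h)\le 2\exp(-h^2/(2\mu+h))$ for all $h>0$.

## 2. Every colouring has reservoirs

Colour the triples of an $N$-set $V$ with colours 1 and 2. For distinct $u,v\in V$ put
$$L_i(u,v)=\{v\}\cup\{w\in V\setminus\{u,v\}: uvw\text{ has colour }i\}.$$
Including $v$ ensures that, for all $v,w\ne u$, whether or not they are equal,
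$$w\in L_1(u,v)\quad\text{or}\quad v\in L_2(u,w).\tag{1}$$

For a positive integer $a$, let $\mathcal P(a)$ be the polytope of matrices $x:V\times V\to[0,1/a]$ that have zero diagonal and all row and column sums at most 1. Write $x_u(S)=\sum_{w\in S}x(u,w)$.

Row $u$ is the reservoir of $u$. The bound $1/a$ spreads each reservoir out, and the column bound limits the overlap between reservoirs.

**Lemma 6.** *Let $a_1,a_2$ be positive integers. There are colours $i\ne j$, a matrix $x\in\mathcal P(a_i)$ and a set $U\subseteq V$ with $|U|\ge N/3$ such that, for every $v\in U$, fewer than $a_j$ vertices $u\in U\setminus\{v\}$ satisfy $x_u(L_i(u,v))<1/4$.*

*Proof.* **Step 1: choosing the colour.** For $x\in\mathcal P(a_1)$ and $y\in\mathcal P(a_2)$ define the following sums over ordered pairs:
$$f_1(x,y)=\sum_{u\ne v}y(u,v)\bigl(1-x_u(L_1(u,v))\bigr),$$
$$f_2(y,x)=\sum_{u\ne w}x(u,w)\bigl(1-y_u(L_2(u,w))\bigr).$$

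Fix $u$, and let $\alpha=x_u(V)$ and $\beta=y_u(V)$. By (1), every product $x(u,w)y(u,v)$ is subtracted at least once in $f_1+f_2$. The terms with first vertex $u$ therefore contribute at most
$$\alpha+\beta-\alpha\beta=1-(1-\alpha)(1-\beta)\le1.$$
Hence $f_1(x,y)+f_2(y,x)\le N$.

The function $f_1$ is affine in each argument. By minimax, either some $x$ satisfies $f_1(x,y)\le N/2$ for all $y$, or some $y$ satisfies $f_1(x,y)>N/2$ for all $x$. In the second case, $f_2(y,x)<N/2$ for all $x$. Exchanging the colours if necessary, we may therefore fix $x\in\mathcal P(a_1)$ with
$$f_1(x,y)\le N/2\qquad\text{for all }y\in\mathcal P(a_2).\tag{2}$$

**Step 2: choosing $U$.** Put $b=a_2$. Call an ordered pair $(u,v)$ of distinct vertices *bad* if $x_u(L_1(u,v))<1/4$.

Form a network with a source, a sink, and a left and a right copy of $V$. Join the source to each left vertex, and each right vertex to the sink, by an arc of capacity $b$. For every bad pair $(u,v)$, add an arc of capacity 1 from the left copy of $u$ to the right copy of $v$.

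Take a flow of value $\phi$. Dividing its values on the middle arcs by $b$ gives a matrix $y\in\mathcal P(b)$ that is supported on bad pairs and has total weight $\phi/b$. By (2), $\frac34\cdot\phi/b\le N/2$, so $\phi\le 2bN/3$.

By max-flow min-cut, there are sets $A,B\subseteq V$ with
$$b|A|+b|B|+\bigl|\{(u,v)\text{ bad}:u\notin A,\ v\notin B\}\bigr|\le 2bN/3.\tag{3}$$
Choose such sets with $|B|$ as large as possible. Every $v\notin B$ then lies in fewer than $b$ bad pairs $(u,v)$ with $u\notin A$, since otherwise adding $v$ to $B$ would preserve (3). Also, (3) gives $|A|+|B|\le 2N/3$. So $U=V\setminus(A\cup B)$ has the required properties. ∎

## 3. The linear bound

*Proof of Theorem 3.* Let $N=27n+24\max\{d_1D_2,d_2D_1\}$, and colour the triples of an $N$-set. Apply Lemma 6 with $a_1=8D_1$ and $a_2=8D_2$. By symmetry, assume that it gives $i=1$. We have
$$|U|\ge 9n+8d_1D_2.$$

We embed the vertices of $G_1$ into $U$ in an order witnessing $(d_1,D_1)$-degeneracy. With each vertex we also embed the spikes of its edges to earlier vertices. Spikes may lie anywhere in $V$.

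Consider one step. Let $Z$ be the set of vertices used so far, so that $|Z|<n$. Let $Y\subseteq Z\cap U$ be the set of images of the earlier neighbours of the current vertex, so that $|Y|\le d_1$. We want $u\in U\setminus Z$ with
$$x_u(Z)\le\tfrac18\qquad\text{and}\qquad x_u(L_1(u,v))\ge\tfrac14\quad\text{for all }v\in Y.\tag{4}$$
The column bounds give $\sum_u x_u(Z)\le|Z|$, so at most $8|Z|$ vertices violate the first condition. By Lemma 6, at most $8d_1D_2$ vertices of $U\setminus Z$ violate the second. Since $9|Z|+8d_1D_2<|U|$, a suitable $u$ exists. Map the current vertex to $u$.

For each $v\in Y$, (4) gives $x_u(L_1(u,v)\setminus Z)\ge1/8$. Every entry of $x$ is at most $1/(8D_1)$, so
$$|L_1(u,v)\setminus Z|\ge D_1.$$
As $v\in Z$, every $w$ in this set is an unused vertex for which $uvw$ has colour 1. This step needs at most $D_1$ spikes in total, so we can choose distinct ones greedily.

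After the last step we have a copy of $G_1^+$ in colour 1. ∎

*Proof of Theorem 1 and the upper bound in Theorem 4.* Suppose that $|G^+|\le n$ and that all multiplicities are at most $\lambda$. Then $G$ has at most $n$ edges.

Repeatedly delete a vertex of minimum degree, counting edges with multiplicity. When $q$ vertices remain, the deleted vertex has degree at most $\min\{2n/q,\lambda q\}\le\sqrt{2\lambda n}$. It has at most $\min\{2n/q,q\}\le\sqrt{2n}$ neighbours. The reverse order shows that $G$ is $(\lfloor\sqrt{2n}\rfloor,\lfloor\sqrt{2\lambda n}\rfloor)$-degenerate. Theorem 3 now gives
$$R(G^+)\le27n+48n\sqrt\lambda\le75n\sqrt\lambda .$$
This holds for all $n\ge1$, and Theorem 1 is the case $\lambda=1$. ∎

## 4. The dependence on multiplicity

We adapt the construction of [1] by enlarging its heavy clique and blowing up the host graph.

*Proof of the lower bound in Theorem 4.* Clearly $\rho(n,\lambda)\ge n$, and $\rho$ is nondecreasing in $\lambda$. After adjusting $c$, we may therefore assume that $10\le\lambda\le n/1000$. Put
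$$t=\lfloor\sqrt n\rfloor,\qquad b=\left\lfloor\sqrt{n/(1000\lambda)}\right\rfloor\ge1,\qquad s=16b.$$
Let $G$ be the disjoint union of a simple $K_t$ and a $K_s$ whose edges all have multiplicity $\lambda$. Then $|G^+|\le t(t+1)/2+\lambda s^2\le n$.

Let $p=4(\log\lambda)/t$ and $M=\lfloor\lambda/(10p)\rfloor$. The random graph $G(M,p)$ has the following properties.

* The expected number of copies of $K_8$ is at most $M^8p^{28}\le n^8p^{20}=o(1)$.
* The expected number of independent $t$-sets is at most
$$\left(\frac{eM}{t}\,e^{-p(t-1)/2}\right)^t\le\left(\frac{e}{40\log\lambda}\right)^t=o(1).$$
* With probability at least $1/2$, there are at most $pM^2$ edges.

Fix an outcome with no $K_8$, no independent $t$-set and at most $pM^2$ edges. Delete all vertices of degree more than $4pM$. The remaining graph $\Gamma_0$ has at least $M/2$ vertices and maximum degree at most $2\lambda/5$.

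Form $\Gamma$ by replacing each vertex of $\Gamma_0$ by a clique of size $b$, and each edge by a complete bipartite graph. Then $\Gamma$ has no independent $t$-set, and its maximum degree is at most $(2\lambda/5+1)b\le\lambda s/32$. Colour a triple of $V(\Gamma)$ red if it contains an edge of $\Gamma$, and blue otherwise.

The body of a blue $K_t^+$ would be independent in $\Gamma$. So there is no blue $G^+$.

Suppose there is a red $G^+$, and let $S$ be the image of the vertex set of $K_s$. At most $s(b-1)/2$ edges of $\Gamma[S]$ lie inside the $b$-cliques. The other edges of $\Gamma[S]$ form a $K_8$-free graph, so there are at most $3s^2/7$ of them by Turán's theorem. The number of non-adjacent pairs in $S$ is therefore at least
$$\binom s2-\frac{s(b-1)}2-\frac{3s^2}7=\frac{9s^2}{224}>\frac{s^2}{32}.$$
These pairs need more than $\lambda s^2/32$ distinct spikes, each of which must have a $\Gamma$-neighbour in $S$. At most $s\cdot\lambda s/32$ vertices have such a neighbour, a contradiction.

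Hence $R(G^+)>Mb/2=\Omega(n\sqrt\lambda/\log\lambda)$. ∎

## 5. The constant for the standard hedgehog

For a complete body it is more efficient to choose the reservoirs one at a time. Let $t$ be large and put $h=\lceil t^{2/3}\rceil$.

**Lemma 7.** *Let $1\le k_1,k_2\le t$ be integers, and let $W$ be a set with $3t\le|W|\le5t^2$. Colour the pairs of $W$ with colours 1 and 2. Then there are a colour $i$ and sets $S\subseteq T\subseteq W$ with $|T|<2(k_1+k_2)+5h$ such that every vertex of $W\setminus T$ is joined in colour $i$ to at least $k_i$ vertices of $S$.*

*Proof.* Put $a_i=2k_i+2h\le3t$. Let $Q_i$ be the set of probability vectors on $W$ with all entries at most $1/a_i$. It is nonempty because $|W|\ge a_i$. Let $L_i(v)$ consist of $v$ and its neighbours in colour $i$. As in (1), for $x\in Q_1$ and $y\in Q_2$ we have
$$\sum_v y(v)\,x(L_1(v))+\sum_w x(w)\,y(L_2(w))\ge1.$$
By minimax, after exchanging the colours if necessary, there is $x\in Q_1$ for which the first sum is at least $1/2$ for every $y\in Q_2$.

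The set $X=\{v:x(L_1(v))<1/2\}$ has fewer than $a_2$ elements. Otherwise the uniform distribution on $X$ would lie in $Q_2$, contradicting the choice of $x$.

Put each $w\in W$ into $S$ independently with probability $a_1x(w)\le 1$. The variables $|S|$ and $|S\cap L_1(v)|$, for $v\in W$, all have mean at most $3t$. By Chernoff's bound, each deviates from its mean by $h$ or more with probability at most $2\exp(-t^{1/3}/7)$. By the union bound, there is an outcome with $|S|\le a_1+h$ and
$$|S\cap L_1(v)|\ge a_1/2-h=k_1\qquad\text{for all }v\notin X.$$
Take $T=S\cup X$. ∎

*Proof of Theorem 2.* **Upper bound.** Colour the triples of a set $V$ of size $4t^2+10th+6t\le5t^2$. Start with $W=V$ and $k_1=k_2=t$. While $k_1$ and $k_2$ are both positive, do the following.

1. Choose any $u\in W$, and give each pair $vw$ in $W\setminus\{u\}$ the colour of $uvw$.
2. Apply Lemma 7 to this colouring, obtaining $i$, $S$ and $T$.
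3. Give $u$ the label $i$ and the reservoir $S$. Delete $T\cup\{u\}$ from $W$, and decrease $k_i$ by 1.

Each round deletes at most $2(k_1+k_2)+5h$ vertices and decreases $k_1+k_2$ by 1. So at most $2t(2t+1)+10th$ vertices are deleted in total. Thus $|W|\ge4t$ throughout, and the lemma always applies.

At the end, some label $i$ has been given to $t$ vertices, say $u_1,\dots,u_t$ in this order. Their reservoirs $S_1,\dots,S_t$ are pairwise disjoint and avoid $u_1,\dots,u_t$. For $j<\ell$, at least $t-j+1$ vertices $w\in S_j$ give $u_ju_\ell w$ colour $i$. For each $j$, greedily choose distinct spikes in $S_j$ for the $t-j$ pairs $u_ju_\ell$ with $\ell>j$. This gives a monochromatic $H_t$, so $R(H_t)\le4t^2+O(t^{5/3})$.

**Lower bound.** Put $b=\lceil t(t-3)/12\rceil-1$. Take disjoint sets $A,B,C$ with $|B|=|C|=b$ and $|A|=\binom t2-b$. Colour each triple according to the parts containing its vertices:
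$$\text{red: }AAA,\ BBB,\ CCC,\ ABB,\ ACC;\qquad\text{blue: }AAB,\ AAC,\ ABC,\ BBC,\ BCC.$$

No red triple meets both $B$ and $C$, so the body of a red $H_t$ misses one of them, say $C$. No red triple has exactly one vertex in $C$, so the spikes miss $C$ too. This is impossible, since $|A\cup B|=\binom t2<|H_t|$.

By convexity, the body of a blue $H_t$ has at least $t(t-3)/6$ pairs that lie within a single part. The types $AAA$, $ABB$ and $ACC$ are red, so the spikes of all these pairs lie in $B\cup C$. This is impossible, since $2b<t(t-3)/6$.

Hence $R(H_t)>\binom t2+b=\frac7{12}t^2-O(t)$. ∎

## 6. Higher uniformity

*Proof of Theorem 5(a).* Put $n=|H|=t+k\binom t{k+1}$, $D=\binom{t-1}k$ and $a=8kD$. Note that $tD=(k+1)\binom t{k+1}\le2n$. Colour the $(2k+1)$-subsets of a set $V$ of size $N=780k^2n$.

**The game.** Below, $A$ and $B$ denote $k$-subsets of $V\setminus\{u\}$. For a function $x(u,A)$, write $\bar x(u,w)=\sum_{A\ni w}x(u,A)$. Let $\mathcal P$ be the polytope of nonnegative functions $x$ such that, for all $u$ and $w$,
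$$\sum_A x(u,A)\le1,\qquad \bar x(u,w)\le\frac1a,\qquad\sum_{u'}\bar x(u',w)\le4k.$$
Let $L_i(u,B)$ be the family of sets $A$ such that either $A\cap B\ne\emptyset$ or $\{u\}\cup A\cup B$ has colour $i$. Write $x_u(\mathcal L)=\sum_{A\in\mathcal L}x(u,A)$.

We always have $A\in L_1(u,B)$ or $B\in L_2(u,A)$. Step 1 of Lemma 6 used only this property, the row-sum bound and minimax. It therefore gives a colour, say 1, and $x\in\mathcal P$ with
$$\sum_{u,B}y(u,B)\bigl(1-x_u(L_1(u,B))\bigr)\le N/2\qquad\text{for all }y\in\mathcal P.\tag{5}$$
Call $B$ *bad for $u$* if $x_u(L_1(u,B))<1/4$.

**Choosing $U$.** We process the vertices $u\in V$ in turn and select some pairs $(u,B)$. A vertex is *full* once it lies in $B$ for $4ka$ selected pairs. If there are $a$ pairwise disjoint sets $B$ that are bad for $u$ and contain no full vertex, select these $a$ pairs $(u,B)$ and call $u$ *successful*. Otherwise select nothing for $u$.

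Giving every selected pair weight $1/a$ defines a member of $\mathcal P$. By (5), at most $2N/3$ vertices are successful. Consequently at most $(2N/3)\cdot ka/(4ka)=N/6$ vertices become full. The set $U_0$ of vertices that are neither successful nor full at the end has size at least $N/6$.

For $u\in U_0$, let $X_u$ be the union of a maximal family of disjoint subsets of $U_0$ that are bad for $u$. Then $|X_u|<ka$, and every subset of $U_0$ that is bad for $u$ meets $X_u$. Let $U$ consist of the vertices of $U_0$ that lie in at most $2ka$ of the sets $X_u$. By double counting,
$$|U|\ge|U_0|/2\ge N/12=65k^2n.$$

**Embedding.** We embed the body into $U$ one vertex at a time. At each step we also embed the spikes, which are now $k$-sets, of the at most $D$ body edges just completed.

Let $Z$ be the set of vertices used so far, so that $|Z|<n$. Choose $u\in U\setminus Z$ such that $\sum_{w\in Z}\bar x(u,w)\le1/8$ and $X_u$ contains no earlier body vertex. This is possible because the number of excluded vertices is less than
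$$n+32kn+2kat\le n+32kn+32k^2n\le|U|.$$

Let $B$ be a $k$-set of earlier body vertices. It misses $X_u$, so $x_u(L_1(u,B))\ge1/4$. The sets $A$ that meet $Z$ have total weight at most $1/8$. Those that meet a spike already chosen in this step have total weight less than $kD/a=1/8$. Hence some $A\in L_1(u,B)$ is entirely unused. In particular it misses $B$, so $\{u\}\cup A\cup B$ has colour 1. Use $A$ as the spike of $\{u\}\cup B$. Continuing in this way gives a copy of $H$ in colour 1. ∎

*Proof of Theorem 5(b).* The case $r=2s-1$ is part (a).

Suppose that $r\ge2s$. Put $n=|H|$, and colour the $r$-subsets of a set of size $(3s+1)n$. Call an $s$-set $e$ *$i$-poor* if there is a set $Z_e\supseteq e$ of size at most $n$ such that no $r$-set of colour $i$ meets $Z_e$ in exactly $e$.

If for some $i$ there are no $3n$ pairwise disjoint $i$-poor sets, then some $n$ vertices span no $i$-poor set. Place the body among these vertices and add spikes greedily in colour $i$.

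Otherwise, take $3n$ disjoint 1-poor sets $e$ with witnesses $Z_e$, and $3n$ disjoint 2-poor sets $f$ with witnesses $Z'_f$. Of the $9n^2$ pairs $(e,f)$, at most $3n^2$ have $f\cap Z_e\neq\emptyset$, and at most $3n^2$ have $e\cap Z'_f\ne\emptyset$. Take a pair with neither property, and extend $e\cup f$ to an $r$-set using vertices outside $Z_e\cup Z'_f$. This $r$-set can have neither colour, a contradiction.

Finally, suppose that $r\le2s-2$. We follow [9]. A $t$-set contains $\Omega(t^2)$ edge-disjoint copies of $K_s$. So, for small $\gamma=\gamma(s)>0$ and large $t$, a random colouring and the union bound give a red/blue colouring of the pairs of a set of size $\lfloor 2^{\gamma t}\rfloor$ in which every $t$-set contains both a red $K_s$ and a blue $K_s$.

Colour an $r$-set red if it contains a red $K_s$, and blue otherwise. Any two $s$-subsets of an $r$-set share at least two vertices, so every $r$-set containing a blue $K_s$ is blue. The body of any copy of $H$ contains both kinds of $K_s$, so the copy has edges of both colours. ∎

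## 7. What remains open

Theorem 2 determines the order of $R(H_t)$ but leaves its leading constant between $7/12$ and $4$. The logarithmic gap in Theorem 4 also remains. For $\lambda=n$, it is the gap left open in [1].

## References

1. P. Allen, S. Boyadzhiyska and M. Pavez-Signé, *Ramsey numbers for 1-degenerate 3-graphs*, arXiv:2507.23623.
2. N. Alon, *Subdivided graphs have linear Ramsey numbers*, J. Graph Theory 18 (1994), 343–347.
3. N. Alon, G. Brightwell, H. A. Kierstead, A. V. Kostochka and P. Winkler, *Dominating sets in $k$-majority tournaments*, J. Combin. Theory Ser. B 96 (2006), 374–387.
4. D. Conlon, J. Fox and V. Rödl, *Hedgehogs are not colour blind*, J. Comb. 8 (2017), 475–485; arXiv:1511.00563.
5. Q. Dubroff, A. Girão, E. Hurley and C. Yap, *Tower gaps in multicolour Ramsey numbers*, arXiv:2202.14032.
6. J. Fox and R. Li, *On Ramsey numbers of hedgehogs*, Combin. Probab. Comput. 29 (2020), 101–112; arXiv:1902.10221.
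7. J. Fox, M. Sankar, M. Simkin, J. Tidor and Y. Zhou, *Ramsey and Turán numbers of sparse hypergraphs*, arXiv:2401.00359.
8. S. Hajebi, *Lexicographic amplification for directed hypergraphs*, arXiv:2612.06264.
9. A. V. Kostochka and V. Rödl, *On Ramsey numbers of uniform hypergraphs with given maximum degree*, J. Combin. Theory Ser. A 113 (2006), 1555–1564.
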